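\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vs}{\varsigma}
\newcommand{\av}{\operatorname{av}}

\title{Uniqueness and non-uniqueness for stochastic porous media equations below a continuous obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the obstacle problem for stochastic porous media and fast diffusion equations with $1/2$-H\"older multiplicative noise, below an arbitrary non-negative continuous adapted obstacle. There is always a greatest solution, and it is stable in $L_1$. It is the only solution if the obstacle is positive or constant in space, and for every obstacle if the exponent $m$ is less than $2$. For $m\ge 13/2$ we construct a continuous obstacle for which uniqueness fails, even without noise.
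\end{abstract}

\section{Introduction}

We study the following problem with an upper obstacle $S$ on the torus $\T^d$:
\begin{equation}\label{eq:problem}
\begin{cases}
du=\big[\Delta\Phi(u)+F(t,x,u)\big]dt+\displaystyle\sum_{k\ge1}\sigma^k(t,x,u)\,dW^k_t-\nu(dt,x),\\
0\le u(t,x)\le S(t,x),\qquad u(0,x)=\xi(x),\\
\int_{[0,T]\times\T^d}(S-u)\,d\nu=0.
\end{cases}
\end{equation}
The unknowns are the function $u$ and the non-negative random measure $\nu$. The model case is $\Phi(u)=u^m$ with $m>0$. One may think of $u$ as the density of a gas in a porous medium with a random local capacity $S$. The measure $\nu$ records the gas that has to be removed.

Without an obstacle, such equations are handled by $L_1$ methods. Dareiotis, Gerencs\'er and Gess \cite{DGG} treated $m>1$ and noise coefficients with H\"older exponent above $1/2$. Fehrman and Gess \cite{FG} reached all $m>0$ and square-root coefficients. For the deterministic equation we refer to \cite{Vaz}.

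Deterministic obstacle problems for the porous media equation have been approached through variational inequalities \cite{BLS} and through smallest supersolutions \cite{AL,KLS}. Liu \cite{Liu} recently proved uniqueness for doubly nonlinear equations with continuous obstacles that do not depend on time. In general space-time domains, comparison is a well-known difficulty, and the potential theory of \cite{BBGS} rests on a comparison principle with strict inequality.

The stochastic theory began with non-degenerate equations \cite{HP,NP,DMZ}, and porous media equations reflected at zero were studied in \cite{RWZ}. The starting point of this paper is the theorem of Liu and Tang \cite{LT}. They proved that \eqref{eq:problem} is well posed when $m>1$, $\sigma=\sigma(u)$ has H\"older exponent above $1/2$, and the obstacle does not depend on $x$ and solves
\begin{equation}\label{eq:compat}
dS=h_S\,dt+\sum_k\sigma^k(S)\,dW^k_t .
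\end{equation}
Condition \eqref{eq:compat} gives $\nu$ a square integrable density, but it rules out even a constant obstacle unless the noise vanishes there. Later work allows $\nu$ to be a Radon measure, by evaluating the entropy multiplier at the obstacle. Du and Liu \cite{DL} introduced this idea for conservative noise and obtained uniqueness for $C^2$ obstacles. Liu and Zhang \cite{LZ1} extended it to kinetic solutions, continuous obstacles and all $m>0$, again for conservative noise (see Remark \ref{rem:LZ}). In \cite{LZ2} they removed the analogue of \eqref{eq:compat} for first-order conservation laws with Lipschitz multiplicative noise, with uniqueness for obstacles that are $C^2$ in space. To our knowledge, \eqref{eq:compat} has not been removed for \eqref{eq:problem} itself.

Our aim is to find out whether continuity of the obstacle is enough. We allow all $m>0$, a $1/2$-H\"older noise coefficient that is only measurable in $(t,x)$, and any continuous adapted obstacle $S\ge0$. No moments are required. Theorem \ref{thm:main} provides a greatest solution, which is stable in $L_1$. It is the only solution if $S$ is positive or independent of $x$, and for every $S$ if $m<2$. It is natural to expect uniqueness for every $S$ and every $m$. Theorem \ref{thm:counter} shows that this is false as soon as $m\ge13/2$. For $2\le m<13/2$ and obstacles with a general zero set, we do not know the answer.

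The difficulty is the part of $\nu$ carried by $\{S=0\}$. As in \cite{FG}, we cut off small values of the solution and use its $H^1$ regularity elsewhere. The cut-off leaves an error, which is the difference of the masses that two reflection measures give to $\{S=0\}$. For $m<2$ we show that this error has the good sign. The functional we use is a truncated first-order expansion of the contractions found by Chmaycem, Jazar and Monneau \cite{CJM} in the same range of $m$. For large $m$ the sign can be wrong, because a moving sink may meet a deeper depletion when the diffusion is faster. We repeat this effect on infinitely many scales.

Section 2 contains the definitions and the main theorems. Section 3 solves the penalized equation, and Section 4 proves an It\^o formula for pairs of subsolutions. The $L_1^+$ estimates are derived in Section 5. Sections 6 and 7 prove existence and uniqueness, and Section 8 constructs the counterexample.

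\section{Weak formulation}

Let $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$ satisfy the usual conditions and carry independent $\{\mathcal F_t\}$-Wiener processes $W^k$. We write $\T^d=\R^d/\mathbb Z^d$ and $Q_t=[0,t]\times\T^d$. The inner product of $L_2(\T^d)$ is $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_1$ is the norm of $L_1(\T^d)$. We often omit the Lebesgue measure, and the arguments $(t,x)$ of $F$ and $\sigma$.

Fix an even probability density $\varrho\in C_c^\infty(\{|x|<1\})$ with $\varrho(0)>0$. Let $v^\vs$ be the convolution of $v$ in $x$ with $\vs^{-d}\varrho(\cdot/\vs)$. For a measure $\nu$ on $Q_T$, define $\nu^\vs$ by $\int g\,d\nu^\vs=\int g^\vs d\nu$.

\begin{assumption}\label{a:phi}
The function $\Phi$ belongs to $C([0,\infty))\cap C^1((0,\infty))$ and $\Phi(0)=0$. On $(0,\infty)$ we have $\Phi'>0$, and $\zeta:=\sqrt{\Phi'}$ is locally $1/2$-H\"older continuous.
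\end{assumption}

\begin{assumption}\label{a:coef}
The functions $F:Q_T\times[0,\infty)\to\R$ and $\sigma:Q_T\times[0,\infty)\to l_2$ are Borel and vanish at $r=0$. There are constants $K$ and $K_M$ such that, for all $M>0$, $(t,x)\in Q_T$ and $r,r'\in[0,M]$,
\[
|F(t,x,r)-F(t,x,r')|\le K|r-r'|,\qquad |\sigma(t,x,r)-\sigma(t,x,r')|_{l_2}^2\le K_M|r-r'|.
\]
\end{assumption}

\begin{assumption}\label{a:S}
The obstacle $S\ge0$ is adapted and almost surely continuous on $Q_T$. The initial value $\xi$ is $\mathcal F_0$-measurable and $0\le\xi\le S(0)$.
\end{assumption}

\begin{defn}\label{d:sub}
A subsolution is a pair $(u,\nu)$ with the following properties.

(i) $u$ is an adapted, weakly continuous $L_2(\T^d)$-valued process. Almost surely, $u$ is non-negative and bounded, and $u\vee\beta\in L_2(0,T;H^1(\T^d))$ for every $\beta>0$.

(ii) $\nu$ is a random finite non-negative measure on $Q_T$. For each $\phi\in C^\infty(\T^d)$, almost surely for all $t$,
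\begin{equation}\label{eq:weak}
\langle u(t),\phi\rangle=\langle u(0),\phi\rangle+\int_{Q_t}\big(\Phi(u)\Delta\phi+F(u)\phi\big)+\sum_k\int_0^t\langle\sigma^k(u),\phi\rangle\,dW^k-\int_{Q_t}\phi\,d\nu .
\end{equation}
\end{defn}

The measure $\nu$ is determined by $u$, is adapted, and charges no time slice. We set $\nabla u=\nabla(u\vee\beta)$ on $\{u>\beta\}$. Expressions containing $\nabla u$ are taken to be zero on $\{u=0\}$.

\begin{defn}\label{d:sol}
A solution of \eqref{eq:problem} is a subsolution with $u(0)=\xi$ and $u\le S$ that satisfies the Skorohod condition
\begin{equation}\label{eq:sk}
\lim_{\vs\to0}\int_{Q_T}(S-u)^\vs\,d\nu=0\quad\text{in probability}.
\end{equation}
\end{defn}

If $u$ is continuous, or if $\nu$ has a density, then \eqref{eq:sk} just says that $\int(S-u)\,d\nu=0$. Any two kernels of the above kind dominate each other up to a dilation and a constant factor. Since $S-u\ge0$, condition \eqref{eq:sk} therefore does not depend on $\varrho$. Using the kernel $\varrho*\varrho$, we see that it is equivalent to $\int(S-u)^\vs d\nu^\vs\to0$. As $S^\vs\to S$ uniformly, every solution satisfies
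\begin{equation}\label{eq:sk2}
\int_{Q_t}g(v^\vs)\,d\nu^\vs\longrightarrow\int_{Q_t}g(S)\,d\nu\quad\text{in probability}
\end{equation}
whenever $g$ is continuous and $u\le v\le S$.

\begin{thm}\label{thm:main}
Let Assumptions \ref{a:phi}--\ref{a:S} hold.

(i) Problem \eqref{eq:problem} has a solution $(\bar u,\bar\nu)$ such that every subsolution $v\le S$ satisfies
\begin{equation}\label{eq:L1}
\E\|(v(t)-\bar u(t))^+\|_1\le e^{Kt}\,\E\|(v(0)-\xi)^+\|_1,\qquad t\in[0,T].
\end{equation}
In particular, $\bar u$ is the greatest solution and is non-decreasing in $(\xi,S)$. If $\tilde u$ is the greatest solution for the same obstacle and the initial value $\tilde\xi$, then $\E\|\bar u(t)-\tilde u(t)\|_1\le e^{Kt}\E\|\xi-\tilde\xi\|_1$.

(ii) Every solution with $\nu(\{S=0\})=0$ almost surely equals $(\bar u,\bar\nu)$. There is no solution other than $(\bar u,\bar\nu)$ in either of the following cases.
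\begin{itemize}
\item[(a)] Almost surely, for each $t$, the function $S(t,\cdot)$ is either positive everywhere or identically zero.
\item[(b)] There are $\kappa\in(0,1)$ and $r_0>0$ such that $|\log\Phi'(r)-\log\Phi'(r')|\le\kappa|\log r-\log r'|$ for all $r,r'\in(0,r_0]$.
\end{itemize}
\end{thm}

Case (a) contains all positive obstacles and all obstacles independent of $x$. Case (b) contains $\Phi(u)=u^m$ for $0<m<2$, with no condition on the zeros of $S$.

\begin{thm}\label{thm:counter}
Let $d\ge1$, $T>0$, $\Phi(u)=u^m$ with $m\ge13/2$, $F=0$, $\sigma=0$ and $\xi\equiv1$. There is a deterministic continuous obstacle $S:Q_T\to[0,1]$ with $S(0)\equiv1$ for which \eqref{eq:problem} has two different solutions.
\end{thm}

\begin{rem}
An entropy solution in the sense of \cite{LT} is non-negative, satisfies \eqref{eq:weak} (use the entropies $\pm r$), and has $\int_0^u\zeta\in L_2(0,T;H^1)$. Its weakly continuous version is thus a solution in our sense, and case (a) identifies it with $\bar u$. One of our hypotheses is not made in \cite{LT}: there, $\Phi'$ may have further zeros in $(0,1)$. This does not affect the model case. In our generality $\nu$ need not have a density. For instance, if nothing depends on $x$, then $u$ is a reflected diffusion and $\nu$ is its local time.
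\end{rem}

\begin{rem}\label{rem:LZ}
In \cite{LZ1}, uniqueness of kinetic solutions is stated for all non-negative continuous upper obstacles and all $m>0$. Consider the two solutions of Theorem \ref{thm:counter}, and any $\psi\in C^2$ that vanishes near zero. The proof of Lemma \ref{l:ito}, with a test function inserted, shows that both satisfy the equation for $\psi(u)$, with $\psi'(S)\nu$ in place of $\psi'(u)\nu$. So these identities alone cannot give uniqueness in that generality, and some further restriction is needed. We have not checked whether the definitions and assumptions of \cite{LZ1} contain one. We do not use the results of that paper.
\end{rem}

\section{Approximation}

In this section $S\le M$ for a constant $M$. Solutions then take values in $[0,M]$, so we may replace $F(r)$ and $\sigma(r)$ by their values at $(M-|r-M|)^+$. Assumption \ref{a:coef} still holds with the same $K$, and both coefficients now vanish outside $(0,2M)$. The next proof uses Lemma \ref{l:L1}, which does not depend on this section.

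\begin{prop}\label{p:pen}
For each $\epsilon>0$ there is a subsolution $(u_\epsilon,\nu_\epsilon)$ with
\begin{equation}\label{eq:pen}
u_\epsilon(0)=\xi,\qquad u_\epsilon\le2M,\qquad d\nu_\epsilon=\epsilon^{-1}(u_\epsilon-S)^+\,dt\,dx .
\end{equation}
\end{prop}

\begin{proof}
Let $h=1/N$. Let $\pi_h$ be averaging over the cubes of the grid of mesh $h$, and let $\nabla_h,\Delta_h$ be the usual finite differences. Let $\Phi_h,\sigma_h$ be the piecewise linear interpolations of $\Phi,\sigma$ in $r$ at the nodes $2Mj/N$, $0\le j\le N$, continued by constants. Put $G(r)=F(r)-\epsilon^{-1}(r-S)^+$. The finite system
\[
du_h=\big[\Delta_h\Phi_h(u_h)+\pi_hG(u_h)\big]dt+\sum_k\pi_h\sigma_h^k(u_h)\,dW^k,\qquad u_h(0)=\pi_h\xi,
\]
has Lipschitz coefficients, so it has a unique solution.

Apply It\^o's formula to the squared $L_2$ norms of $u_h^-$, $(u_h-2M)^+$ and $u_h$. This gives $0\le u_h\le2M$ and $\E\int_{Q_T}\nabla_hu_h\cdot\nabla_h\Phi_h(u_h)\le C$. Since $\Phi'$ is bounded below on $[\beta/2,2M]$, we obtain
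\begin{equation}\label{eq:disc}
\E\int_{Q_T}|\nabla_h(u_h\vee\beta)|^2\le C_\beta
\end{equation}
for each $\beta>0$ and all small $h$. Consequently $\E\|u_h-u_h^\vs\|^2_{L_2(Q_T)}\le C\beta^2+C_\beta\vs$. The equation also gives $\E\langle u_h(t)-u_h(s),\phi\rangle^4\le C_\phi|t-s|^2$ for smooth $\phi$. Hence the laws of $u_h$ are tight in $L_2(Q_T)\cap C([0,T];H^{-1}(\T^d))$.

Take two subsequences $u_h$ and $u_{h'}$. By Skorokhod's theorem, along a further subsequence, copies of $(u_h,u_{h'},\xi,S,W)$ converge almost surely on another probability space. The limit of $W$ is a Wiener process for the filtration generated by the limits. The coefficients are bounded on $[0,2M]$ and continuous in $r$, and $\Phi_h\to\Phi$, $\sigma_h\to\sigma$ uniformly there. So we can pass to the limit in the weak formulation. By \eqref{eq:disc}, both limits are subsolutions satisfying \eqref{eq:pen}, with the same data. They coincide by Lemma \ref{l:L1}(i) and Gr\"onwall's inequality.

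A sequence in a Polish space converges in probability if every pair of subsequences has a joint subsequence whose laws converge to a measure on the diagonal \cite[Lemma 1.1]{GK}. Thus $u_h$ converges in probability on the original space. The same passage to the limit shows that its limit is the required subsolution.
\end{proof}

\section{It\^o's formula}

The following convention is in force in Sections 4, 5 and 7. We fix a constant $M$ and a stopping time $\tau\le T$. Subsolutions need only be defined on $[0,\tau]$, and on the event $\{\tau>0\}$ they are assumed to be bounded by $M$ there. We write $t$ for $t\wedge\tau$ and $\E$ for $\E\one_{\{\tau>0\}}$. Gr\"onwall's inequality can still be used, because $\int_0^{t\wedge\tau}g(s)ds\le\int_0^tg(s\wedge\tau)ds$ for $g\ge0$. Taking $\phi=1$ in \eqref{eq:weak} gives
\begin{equation}\label{eq:mass}
\E\,\nu(Q_t)\le M(1+KT).
\end{equation}

Let $V\in C^2([0,M]^2)$, with partial derivatives $V_i$ and $V_{ij}$. We call $V$ \emph{admissible} if there is $\beta>0$ such that $V_{11}(a,b)=V_{12}(a,b)=0$ for $a\le\beta$, and $V_{22}(a,b)=V_{12}(a,b)=0$ for $b\le\beta$. For two subsolutions $a$ and $b$, set
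\begin{align*}
\mathcal D_V&=V_{11}\Phi'(a)|\nabla a|^2+V_{12}\big(\Phi'(a)+\Phi'(b)\big)\nabla a\cdot\nabla b+V_{22}\Phi'(b)|\nabla b|^2,\\
\mathcal N_V&=V_{11}|\sigma(a)|_{l_2}^2+2V_{12}\,(\sigma(a),\sigma(b))_{l_2}+V_{22}|\sigma(b)|_{l_2}^2 ,
\end{align*}
where the derivatives of $V$ are evaluated at $(a,b)$.

\begin{lem}\label{l:ito}
Let $(a,\mu)$ and $(b,\nu)$ be subsolutions. Suppose that $V$ is admissible, or that $a,b,\Phi(a),\Phi(b)$ belong to $L_2(0,\tau;H^1)$ almost surely. Then
\begin{align*}
\int_{\T^d}V(a,b)\Big|_0^t={}&\int_{Q_t}\Big(V_1F(a)+V_2F(b)+\tfrac12\mathcal N_V-\mathcal D_V\Big)+\mathcal M_t\\
&-\lim_{\vs\to0}\int_{Q_t}\Big(V_1(a^\vs,b^\vs)\,d\mu^\vs+V_2(a^\vs,b^\vs)\,d\nu^\vs\Big),
\end{align*}
where $\mathcal M$ is a martingale starting from zero and the limit exists in $L_1(\Omega)$.
\end{lem}

\begin{proof}
For fixed $x$, the processes $a^\vs(\cdot,x)$ and $b^\vs(\cdot,x)$ are continuous semimartingales. Apply It\^o's formula to $V(a^\vs,b^\vs)$ and integrate in $x$. The terms that involve neither $\Phi$ nor the measures converge by dominated convergence. The terms with $\Phi$ equal
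\[
-\int_{Q_t}\Big(\nabla[V_1(a^\vs,b^\vs)]\cdot\nabla\Phi(a)^\vs+\nabla[V_2(a^\vs,b^\vs)]\cdot\nabla\Phi(b)^\vs\Big).
\]
Under the second hypothesis they converge to $-\int_{Q_t}\mathcal D_V$.

Suppose that $V$ is admissible, and let $u\in\{a,b\}$. Then $\nabla u^\vs$ and $\nabla\Phi(u)^\vs$ occur only with coefficients that vanish on $\{u^\vs\le\beta\}$. Let $v=u\vee(\beta/2)$, and let $R=u-v$ or $R=\Phi(u)-\Phi(v)$. Since $v,\Phi(v)\in L_2(0,\tau;H^1)$, the same convergence follows once we show that
\begin{equation}\label{eq:claim}
\one_{\{u^\vs>\beta\}}\nabla R^\vs\to0\quad\text{in }L_2(Q_t),\ \text{almost surely}.
\end{equation}
The function $R$ is bounded and vanishes on $\{u\ge\beta/2\}$. If $u^\vs(x)>\beta$ and $u(y)<\beta/2$, then $|v(y)-v^\vs(x)|\ge\beta/2$. Let $\av$ denote the average over the ball of radius $\vs$ around $x$. For $j=1,2$, Poincar\'e's inequality gives, on $\{u^\vs>\beta\}$,
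\[
|\nabla R^\vs(x)|\le C\vs^{-1}\av\one_{\{u<\beta/2\}}\le C_\beta\vs^{-1}\av|v-v^\vs(x)|^j\le C_\beta\vs^{j-1}\av|\nabla v|^j .
\]
The case $j=2$ yields convergence to zero in $L_1(Q_t)$. The case $j=1$ yields uniform integrability of the squares. This proves \eqref{eq:claim}.

The remaining term, which contains the measures, must then converge in probability. It is dominated by $C(\mu+\nu)(Q_t)$, so it converges in $L_1(\Omega)$ by \eqref{eq:mass}.
\end{proof}

\begin{lem}\label{l:energy}
Let $u$ be a subsolution, and let $\theta\ge0$ be lower semicontinuous on $(0,M]$. Then
\[
\E\int_{Q_t}\theta(u)\Phi'(u)|\nabla u|^2\le C\Big(\int_0^M\theta(r)\,dr+\sup_{0<r\le M}r\theta(r)\Big),
\]
where $C$ depends only on $M$, $K$, $K_M$ and $T$.
\end{lem}

\begin{proof}
By monotone convergence we may assume that $\theta$ is continuous and vanishes near zero. Apply Lemma \ref{l:ito} to $V=\psi(u)$, where $\psi''=\theta$ and $\psi(0)=\psi'(0)=0$. We have $0\le\psi'\le\int_0^M\theta$, so the term with the measure can be dropped. Finally, $\theta(u)|\sigma(u)|^2_{l_2}\le K_Mu\theta(u)$.
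\end{proof}

\section{$L_1^+$ estimate}

We use the functions of Yamada and Watanabe \cite{YW}. For $\beta\in(0,1/2)$, let $\psi_\beta\in C^2(\R)$ be convex, with
\[
\psi_\beta=0\ \text{ on }(-\infty,\beta^2],\qquad\psi_\beta'=1\ \text{ on }[\beta,\infty),\qquad r\psi_\beta''(r)\le2/|\log\beta| .
\]
Then $0\le r^+-\psi_\beta(r)\le\beta$. Put
\[
D_\beta(u)=\psi_\beta''(u)\Phi'(u)|\nabla u|^2,\qquad Z_t=\{S=0\}\cap Q_t .
\]

\begin{lem}\label{l:local}
Let $(u,\nu)$ be a subsolution. As $\beta\to0$, the quantity $\E\int_{Q_t}D_\beta(u)$ tends to $0$ if $\nu$ has a bounded density that vanishes on $\{u=0\}$. It tends to $\E\,\nu(Z_t)$ if $(u,\nu)$ is a solution.
\end{lem}

\begin{proof}
Apply Lemma \ref{l:ito} to $u-\psi_\beta(u)$. We have $|(1-\psi_\beta')F|\le K\beta$ and $\psi_\beta''|\sigma|^2_{l_2}\le2K_M/|\log\beta|$. Hence
\[
\E\int_{Q_t}D_\beta(u)=\lim_{\vs\to0}\E\int_{Q_t}\big(1-\psi_\beta'(u^\vs)\big)d\nu^\vs+o(1)\qquad(\beta\to0).
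\]
In the first case the limit in $\vs$ is $\E\int_{Q_t}(1-\psi'_\beta(u))\,d\nu$. In the second it is $\E\int_{Q_t}(1-\psi'_\beta(S))\,d\nu$, by \eqref{eq:sk2}. Now let $\beta\to0$.
\end{proof}

\begin{lem}\label{l:L1}
Let $(a,\mu)$ and $(b,\nu)$ be subsolutions.

(i) Suppose that $d\nu=f\,dt\,dx$ and $d\mu\ge g\,dt\,dx$, where $f,g\ge0$ are bounded and $f=0$ on $\{b=0\}$. Then
\[
\E\|(a-b)^+(t)\|_1\le\E\|(a-b)^+(0)\|_1+\E\int_{Q_t}\Big(K(a-b)^++\one_{\{a>b\}}(f-g)\Big).
\]

(ii) Suppose that both pairs solve \eqref{eq:problem} and that $b\le a$. Then
\[
\E\|(a-b)(t)\|_1\le K\,\E\int_{Q_t}(a-b)+\E\,\nu(Z_t)-\E\,\mu(Z_t).
\]
\end{lem}

\begin{proof}
Put $A=\psi_\beta(a)$ and $B=\psi_\beta(b)$. The function $V(a,b)=\psi_\delta(A-B)$ is admissible. We apply Lemma \ref{l:ito}, take expectations, and let first $\delta\to0$ and then $\beta\to0$. The left-hand side tends to $\E\|(a-b)^+\|_1\big|_0^t$. Moreover,
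\[
V_1F(a)+V_2F(b)\le K(a-b)^++2K\beta .
\]

For the noise term, note that
\[
|a-b|\,\psi_\beta'(a\wedge b)\le|A-B|,\qquad|\psi_\beta'(a)-\psi_\beta'(b)|^2\le2\|\psi_\beta''\|_\infty|A-B| .
\]
It follows that $|\psi_\beta'(a)\sigma(a)-\psi_\beta'(b)\sigma(b)|_{l_2}^2\le C_\beta|A-B|$. Therefore
\[
\mathcal N_V\le C_\beta\psi_\delta''(A-B)|A-B|+\psi_\beta''(a)|\sigma(a)|_{l_2}^2\le\frac{2C_\beta}{|\log\delta|}+\frac{2K_M}{|\log\beta|},
\]
and this bound vanishes in the limit.

For the dissipation, we compute
\begin{align*}
\mathcal D_V={}&\psi_\delta''(A-B)\Big(|\zeta(a)\nabla A-\zeta(b)\nabla B|^2-(\zeta(a)-\zeta(b))^2\,\nabla A\cdot\nabla B\Big)\\
&+\psi_\delta'(A-B)\big(D_\beta(a)-D_\beta(b)\big).
\end{align*}
Assumption \ref{a:phi} gives $(\zeta(a)-\zeta(b))^2\psi_\beta'(a)\psi_\beta'(b)\le C_\beta|A-B|$. So the first line is at least
\[
-C_\beta|\log\delta|^{-1}\,|\nabla(a\vee\beta^2)|\,|\nabla(b\vee\beta^2)| .
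\]
By Lemma \ref{l:energy},
\begin{equation}\label{eq:diss}
\limsup_{\delta\to0}\ \E\int_{Q_t}(-\mathcal D_V)\le\E\int_{Q_t}\one_{\{A>B\}}\big(D_\beta(b)-D_\beta(a)\big).
\end{equation}

In case (i), the right-hand side of \eqref{eq:diss} is at most $\E\int_{Q_t}D_\beta(b)$, which tends to zero by Lemma \ref{l:local}. Since $V_1\ge0$, the measures contribute at most
\[
\E\int_{Q_t}\psi_\delta'(A-B)\big(\psi_\beta'(b)f-\psi_\beta'(a)g\big).
\]
This tends to $\E\int_{Q_t}\one_{\{a>b\}}(f-g)$, and (i) follows.

In case (ii) we have $A\ge B$. On $\{A=B\}$, either $a=b$, or $\psi_\beta''(a)=\psi_\beta''(b)=0$. Hence $D_\beta(a)=D_\beta(b)$ almost everywhere on this set, and the indicator in \eqref{eq:diss} can be removed. By Lemma \ref{l:local}, the right-hand side of \eqref{eq:diss} tends to $\E\,\nu(Z_t)-\E\,\mu(Z_t)$. The contribution of $\mu$ is non-positive. That of $\nu$ vanishes by \eqref{eq:sk}, because $|V_2(a^\vs,b^\vs)|\le\|\psi_\delta''\|_\infty(S-b)^\vs$.
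\end{proof}

\section{Existence of solution}

The next lemma shows that monotone limits have no jumps in time and satisfy the Skorohod condition. It replaces the $L_2$ bound on the penalty term used in \cite{LT}.

\begin{lem}\label{l:closure}
Let $S_n$ and $S$ be obstacles bounded by $M$, with $S_n\to S$ uniformly, almost surely. Let $(u_n,\nu_n)$ be subsolutions bounded by $2M$. Suppose that $u_n$ converges monotonically to $u$, that $u(0)=\xi\le S(0)$, and that $u\le S$ almost everywhere. Suppose also that, for every $\beta>0$ and $\psi(r)=((r-\beta)^+)^3$,
\begin{equation}\label{eq:hyp}
\lim_{\vs\to0}\E\int_{Q_T}\psi'(u_n^\vs)\,d\nu_n^\vs\ge\E\int_{Q_T}\psi'(S_n)\,d\nu_n .
\end{equation}
Then there is a measure $\nu$ such that $(u,\nu)$ solves \eqref{eq:problem}.
\end{lem}

\begin{proof}
By monotonicity, almost surely $u_n(t)\to u(t)$ in $L_2(\T^d)$ for all $t$. Along a subsequence, the stochastic integrals in \eqref{eq:weak} converge almost surely, uniformly in $t$, for all $\phi$ in a countable dense set. Hence $\nu_n$ converges weakly on $Q_T$ to a random measure $\nu$, and $\E\,\nu(Q_T)<\infty$. The pair $(u,\nu)$ satisfies \eqref{eq:weak} for $t=T$, and for every $t$ whose time slice is not charged by $\nu$. Lemma \ref{l:energy} and lower semicontinuity give $u\vee\beta\in L_2(\Omega\times(0,T);H^1)$ for all $\beta>0$.

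Let $\hat u$ be the weakly c\`adl\`ag adapted process defined by the right-hand side of \eqref{eq:weak}, with $\hat u(0-)=\xi$. It agrees with $u$ outside a countable set of times, and $0\le\hat u(t)\le\hat u(t-)\le S(t)$. Fix $\beta$, and define
\[
\mathcal E(u)=\E\bigg[\int_{\T^d}\big(\psi(u(0))-\psi(u(T))\big)+\int_{Q_T}\Big(\psi'(u)F(u)+\tfrac12\psi''(u)|\sigma(u)|_{l_2}^2-\psi''(u)\Phi'(u)|\nabla u|^2\Big)\bigg].
\]
By Lemma \ref{l:ito}, $\mathcal E(u_n)$ equals the left-hand side of \eqref{eq:hyp}. Lower semicontinuity of the gradient term and Fatou's lemma yield
\begin{equation}\label{eq:E1}
\mathcal E(u)\ge\limsup_n\mathcal E(u_n)\ge\E\int_{Q_T}\psi'(S)\,d\nu=\lim_{\vs\to0}\E\int_{Q_T}\psi'(S^\vs)\,d\nu^\vs .
\end{equation}
Now repeat the proof of Lemma \ref{l:ito} for $\hat u$, using It\^o's formula with jumps. We obtain
\begin{equation}\label{eq:E2}
\mathcal E(u)=\lim_{\vs\to0}\E\bigg[\int_{Q_T}\psi'(\hat u^\vs(t-))\,d\nu^\vs-\sum_{0\le t\le T}\int_{\T^d}J\big(\hat u^\vs(t),\hat u^\vs(t-)\big)\bigg],
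\end{equation}
where $J(r,r')=\psi(r)-\psi(r')-\psi'(r')(r-r')\ge0$. Since $\psi'(\hat u^\vs(t-))\le\psi'(S^\vs)$, a comparison of \eqref{eq:E1} and \eqref{eq:E2} gives
\begin{equation}\label{eq:E3}
\E\sum_t\int_{\T^d}J\big(\hat u^\vs(t),\hat u^\vs(t-)\big)\to0,\qquad\E\int_{Q_T}\big(\psi'(S^\vs)-\psi'(\hat u^\vs(t-))\big)d\nu^\vs\to0 .
\end{equation}

By Fatou's lemma, the first limit forces $\hat u(t)\vee\beta=\hat u(t-)\vee\beta$ for all $t$, almost surely. As $\beta$ is arbitrary, $\hat u$ has no jumps. So $\nu$ charges no time slice, $\hat u=u$, and $(u,\nu)$ is a subsolution.

For $0\le r'\le r$ we have $r-r'\le2\beta+(\psi'(r)-\psi'(r'))/(6\beta)$. The second limit in \eqref{eq:E3} therefore gives
\[
\limsup_{\vs\to0}\E\int_{Q_T}(S-u)^\vs d\nu^\vs\le2\beta\,\E\,\nu(Q_T).
\]
Letting $\beta\to0$ proves \eqref{eq:sk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Assume first that $S\le M$, and take $u_\epsilon$ from Proposition \ref{p:pen} with $\epsilon=1/n$. If $\epsilon'<\epsilon$, then $\epsilon^{-1}(u_\epsilon-S)^+\le\epsilon'^{-1}(u_{\epsilon'}-S)^+$ on $\{u_{\epsilon'}>u_\epsilon\}$. By Lemma \ref{l:L1}(i) and Gr\"onwall's inequality, $u_\epsilon$ decreases to a limit $\bar u$ as $\epsilon\to0$. Estimate \eqref{eq:mass} gives $\E\int_{Q_T}(u_\epsilon-S)^+\le C\epsilon$, so $\bar u\le S$.

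The left-hand side of \eqref{eq:hyp} equals $\E\int\psi'(u_\epsilon)\,d\nu_\epsilon$, and $\nu_\epsilon$ is carried by $\{u_\epsilon>S\}$. Thus \eqref{eq:hyp} holds with $S_n=S$. By Lemma \ref{l:closure}, $\bar u$ is a solution.

Let $v\le S$ be a subsolution, possibly only up to a stopping time. The density of $\nu_\epsilon$ vanishes on $\{v>u_\epsilon\}$. So Lemma \ref{l:L1}(i) with $g=0$ gives \eqref{eq:L1} with $u_\epsilon$ in place of $\bar u$, under the convention of Section 4. Letting $\epsilon\to0$ gives the same estimate for $\bar u$.

For a general obstacle, let $\bar u^M$ be the solution just constructed for $(\xi\wedge M,S\wedge M)$, and set
\begin{equation}\label{eq:tau}
\tau_M=\inf\{t:\max_xS(t,x)\ge M\}\wedge T .
\end{equation}
Let $M'>M$. Estimate \eqref{eq:L1} gives $\bar u^M\le\bar u^{M'}$. Its stopped version gives $\bar u^{M'}\le\bar u^M$ on $[0,\tau_M]$ when $\tau_M>0$. Almost surely $\tau_M=T$ for large $M$, so these solutions patch together to a solution $\bar u$. Any subsolution $v\le S$ lies below $S\wedge M$ up to $\tau_M$ when $\tau_M>0$. Hence \eqref{eq:L1} follows from its stopped version and Fatou's lemma. The other assertions of (i) are special cases of \eqref{eq:L1}.
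\end{proof}

\section{Uniqueness of solution}

Let $(b,\nu)$ be any solution, and let $(a,\mu)=(\bar u,\bar\nu)$. Then $b\le a\le S$. We use the convention of Section 4 with $\tau=\tau_M$ from \eqref{eq:tau}. By Lemma \ref{l:L1}(ii) and Gr\"onwall's inequality, $a=b$ follows once we show that
\begin{equation}\label{eq:goal}
\E\,\nu(Z_t)\le\E\,\mu(Z_t)\qquad\text{for all $t$ and $M$}.
\end{equation}
This is obvious if $\nu(\{S=0\})=0$, which proves the first assertion of Theorem \ref{thm:main}(ii).

\begin{proof}[Proof of Theorem \ref{thm:main}(ii), case (a)]
The mass $X(t)=\int_{\T^d}b(t)$ is a continuous semimartingale. It vanishes at every time at which $S$ has a zero. Apply It\^o's formula to the concave function $X-\psi_\beta(X)\in[0,\beta]$, and use $|\int_{\T^d}F(b)|\le KX$. We find
\[
\E\,\nu(Z_t)\le\E\int_{Q_t}\big(1-\psi_\beta'(X)\big)d\nu\le(1+KT)\beta .
\]
Hence $\E\,\nu(Z_t)=0$.
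\end{proof}

For case (b) we need an elementary inequality. Fix $\bar\kappa\in(\kappa,1)$. For $R>0$, let $g\in C^2(\R)$ satisfy
\[
g''(s)=\min\Big\{R,\ \frac{1+s}{s(1-s)}\Big\},\qquad0<s<1 .
\]

\begin{lem}\label{l:form}
For each $\varepsilon>0$ there is $R$ with the following property. If $0<s\le1$ and $1\le\chi\le\frac12(s^{\kappa/2}+s^{-\kappa/2})$, then for all $X,Y\in\R^d$,
\[
\mathcal Q:=(1+s+s^2g'')|X|^2-2\chi(1+sg'')X\cdot Y+g''|Y|^2\ge-\varepsilon\big(|X|^2+s^{-\bar\kappa}|Y|^2\big),
\]
where $g''=g''(s)$.
\end{lem}

\begin{proof}
We have $\chi\le s^{-\kappa/2}$ and $2\chi\le(1+s)/\sqrt s$. If $g''<R$, then
\[
(1-s)\mathcal Q=(1+s)|X|^2-4\chi X\cdot Y+\frac{1+s}s|Y|^2\ge0 .
\]
If $g''=R$ and $s\le1/2$, then $s\le3/R$, and
\[
\mathcal Q\ge|X|^2-8s^{-\kappa/2}|X||Y|\ge-16s^{-\kappa}|Y|^2\ge-16(3/R)^{\bar\kappa-\kappa}s^{-\bar\kappa}|Y|^2 .
\]
If $g''=R$ and $s\ge1/2$, then $1-s\le3/R$ and $\chi-1\le CR^{-2}$. In this case
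\begin{align*}
\mathcal Q&=R|sX-Y|^2+2X\cdot(sX-Y)+(1-s)|X|^2-2(\chi-1)(1+sR)X\cdot Y\\
&\ge-CR^{-1}(|X|^2+|Y|^2).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii), case (b)]
The hypothesis gives $\Phi'(r)+1/\Phi'(r)\le Cr^{-\kappa}$ on $(0,M]$. Lemma \ref{l:energy}, with $\theta=\Phi'$ and $\theta=1/\Phi'$, shows that $a,b,\Phi(a),\Phi(b)\in L_2(0,\tau;H^1)$. So Lemma \ref{l:ito} applies to every $V\in C^2$.

Fix $\varepsilon>0$, and take $R$ and $g$ from Lemma \ref{l:form}. Let $\Theta$ be smooth and non-decreasing, with $\Theta=0$ on $(-\infty,-2]$ and $\Theta=1$ on $[-1,\infty)$. For small $\gamma>0$, set
\[
p(r)=\Theta(\gamma\log r),\qquad k(r)=rp'(r),\qquad I=(e^{-2/\gamma},e^{-1/\gamma})\subset(0,r_0).
\]
Then $0\le k\le C\gamma\one_I$ and $|rk'|+|r^2k''|\le C\gamma^2\one_I$. Define
\[
V(a,b)=(a-b)(p(a)-1)+k(a)\,a\,g(b/a).
\]
This function is $C^2$. It equals $b-a$ for $a\le e^{-2/\gamma}$ and vanishes for $a\ge e^{-1/\gamma}$. For $s=b/a\in[0,1]$, differentiation gives
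\begin{equation}\label{eq:V1}
V_1=p(a)-1+O_R(\gamma),\qquad V_2=1-p(a)+O_R(\gamma),
\end{equation}
and
\[
\begin{pmatrix}V_{11}&V_{12}\\V_{12}&V_{22}\end{pmatrix}
=\frac{k(a)}a\begin{pmatrix}1+s+s^2g''&-1-sg''\\-1-sg''&g''\end{pmatrix}+O_R\Big(\frac{\gamma^2}a\Big)\one_I(a).
\]
Since $|\sigma(a)|^2_{l_2}+|\sigma(b)|^2_{l_2}\le2K_Ma$, the quantities $V$, $V_1F(a)+V_2F(b)$ and $\mathcal N_V$ are all $O_R(\gamma)$.

Put $X=\zeta(a)\nabla a$ and $Y=\zeta(b)\nabla b$. For $a\in I$ and $b>0$, hypothesis (b) shows that
\[
\chi=\frac{\Phi'(a)+\Phi'(b)}{2\zeta(a)\zeta(b)}
\]
satisfies the condition of Lemma \ref{l:form}. Consequently
\begin{align*}
\mathcal D_V&\ge-(C\varepsilon+C_R\gamma)\,\frac\gamma a\one_I(a)\big(|X|^2+s^{-\bar\kappa}|Y|^2\big)\\
&\ge-(C\varepsilon+C_R\gamma)\big(\theta(a)|X|^2+\theta(b)|Y|^2\big),
\end{align*}
where
\[
\theta(r)=\gamma\,r^{-\bar\kappa}\,(r\vee e^{-2/\gamma})^{\bar\kappa-1}\one_{\{r<e^{-1/\gamma}\}} .
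\]
On $\{b=0\}$ the same bound holds with the terms in $Y$ omitted. We have $\int_0^\infty\theta=1+\gamma/(1-\bar\kappa)$ and $r\theta(r)\le\gamma$. Lemma \ref{l:energy} therefore gives $\E\int_{Q_t}\mathcal D_V\ge-C\varepsilon-C_R\gamma$, with $C$ independent of $R$ and $\gamma$.

We insert these bounds in Lemma \ref{l:ito}. By \eqref{eq:V1}, \eqref{eq:mass}, and \eqref{eq:sk2} applied to both solutions with $v=a$,
\[
\E\int_{Q_t}\big(1-p(S)\big)\,d(\nu-\mu)\le C\varepsilon+C_R\gamma .
\]
As $\gamma\to0$, the function $1-p(S)$ tends to $\one_{\{S=0\}}$. Letting $\gamma\to0$ and then $\varepsilon\to0$ proves \eqref{eq:goal}.
\end{proof}

\section{Non-uniqueness of solution}

From now on $\Phi(u)=u^m$ with $m\ge13/2$, and $F=\sigma=0$. Until the last step we take $d=1$. We shall construct two functions that are absorbed at different rates, and then move most of the absorption, scale by scale, to places where both functions are small.

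\subsection{A moving sink}

For $L>0$, let $h$ be the uniform probability density on $\{0<t<L,\ 0<x-t<4\}$. For $\lambda>0$, let $p_\lambda$ solve $\partial_tp=\lambda\partial_x^2p+h$ on $(0,L)\times\R$ with $p(0)=0$, and set $\Psi(\lambda)=\int hp_\lambda$. The function $\Psi$ is positive and continuous.

\begin{lem}\label{l:profile}
There are $L,y_1>0$ and $q,\varepsilon\in(0,1)$ such that
\[
G(y):=\Psi(1)-q\,e^{-y}\,\Psi\big(e^{(m-1)y}\big)<0\qquad\text{for }y\in[y_1,y_1+3\varepsilon].
\]
\end{lem}

\begin{proof}
We have
\[
16L\,\Psi(\lambda)=\int_0^4\!\!\int_0^4\!\!\int_0^L\Big(1-\frac tL\Big)\frac{e^{-(t+x-x')^2/(4\lambda t)}}{\sqrt{4\pi\lambda t}}\,dt\,dx\,dx' .
\]
As $L\to\infty$, the inner integral increases to $e^{-(x-x')^+/\lambda}$. So $16L\Psi(\lambda)$ tends to
\[
\Psi_\infty(\lambda)=8+\int_0^4(4-x)e^{-x/\lambda}dx .
\]
A direct computation gives
\[
\frac{\Psi_\infty'(1)}{\Psi_\infty(1)}=\frac{2+6e^{-4}}{11+e^{-4}}>\frac2{11}\ge\frac1{m-1}.
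\]
Hence $e^{-y_1}\Psi_\infty(e^{(m-1)y_1})>\Psi_\infty(1)$ for some small $y_1>0$. Now choose $L$ large, $q$ close to $1$, and $\varepsilon$ small.
\end{proof}

We fix these constants. Below, $C$ and $O(\cdot)$ depend only on them and on $m$.

\subsection{Refinement of pulses}

Let $f\ge0$ be bounded on $Q_T$. A \emph{response} to $f$ is a pair $(a,b)$ of continuous, strictly positive weak solutions of
\[
\partial_ta=\partial_x^2(a^m)-qf,\qquad\partial_tb=\partial_x^2(b^m)-f,\qquad a(0)=b(0)=1 .
\]
By comparison, $b\le a\le1$.

A \emph{pulse} $P$ is specified by a base point $(t_P,x_P)$, a mass $\mu_P>0$, labels $\alpha_P\ge\beta_P>0$, and an amplitude $\theta$. Its density is
\[
f_P(t,x)=\frac{\mu_P}{\ell_P\tau_P}\,h\Big(\frac{t-t_P}{\tau_P},\frac{x-x_P}{\ell_P}\Big),\qquad\ell_P=\frac{\mu_P}{\theta\beta_P},\qquad\tau_P=\frac{\ell_P^2}{m\beta_P^{m-1}} .
\]
Its time interval is $[t_P,t_P+L\tau_P]$. The masses will always be small enough for the support to fit in $Q_T$. We write $y_P=\log(\alpha_P/\beta_P)$ and $\langle g\rangle_P=\mu_P^{-1}\int gf_P$.

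Let $f$ be a finite sum of pulses, with response $(a,b)$. Select some of these pulses, with pairwise disjoint time intervals. For each selected $P$, choose points $z_1,\dots,z_N$ in its support, at the times $t_P+(j-\frac12)L\tau_P/N$, so that their empirical measure tends to $f_P/\mu_P$ as $N\to\infty$. This is possible because $h$ is uniform in time. Replace $P$ by $N$ \emph{children}. The $j$th child has base point $z_j$, mass $\mu_P/N$, labels $(a(z_j),b(z_j))$, and amplitude $\theta$. Call the new sum $f^N$.

The children last for a time $O(N^{-2})$, while their starting times are separated by at least a constant times $1/N$. For large $N$, their time intervals are therefore pairwise disjoint and lie inside those of their parents.

\begin{lem}\label{l:refine}
Let $\theta\le1/2$, and suppose that $\log(a/b)\le y_1+4\varepsilon$ on the supports of the selected pulses. For all large $N$, the function $f^N$ has a response $(a^N,b^N)$, and
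\begin{equation}\label{eq:ref0}
\|a^N-a\|_\infty\le\theta\max\{\beta_P:P\text{ is a child}\}.
\end{equation}
Moreover, for every child $P$,
\begin{gather}
|\log(a^N/\alpha_P)|+|\log(b^N/\beta_P)|\le C\theta\quad\text{on the support of }f_P,\label{eq:ref1}\\
\begin{aligned}
\langle\log(b^N/\beta_P)\rangle_P&=-\theta\,\Psi(1)+O(\theta^2),\\
\langle\log(a^N/\alpha_P)\rangle_P&=-\theta\,q\,e^{-y_P}\Psi\big(e^{(m-1)y_P}\big)+O(\theta^2).
\end{aligned}\label{eq:ref2}
\end{gather}
The same conclusions hold if $f=0$ and $f^N$ is a single pulse with labels $(1,1)$, amplitude $\theta$ and sufficiently small mass.
\end{lem}

\begin{proof}
Constants $C'$ may depend on $f$ and $\theta$, but not on $N$. The symbol $o(1)$ refers to $N\to\infty$ and is uniform over the children. Modify $\Phi$ outside $[\frac12\min b,1]$ so that $\Phi'$ is continuous and lies between two positive constants. Let $b^N$ solve the modified equation with absorption $f^N$. Then
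\[
b^N(z)=1-\int\Gamma^N(z,z')f^N(z')\,dz',
\]
where $\Gamma^N$ is the fundamental solution of $\partial_t-\partial_x(\Phi'(b^N)\partial_x)$ on the torus. We use the estimates of Aronson \cite{Ar} and Nash \cite{Na}, which depend only on the ellipticity bounds and on $T$. They give
\[
0\le\Gamma^N(z,z')\le C'(t-t')^{-1/2}\exp\Big(-\frac{|x-x'|^2}{C'(t-t')}\Big),
\]
and, for each $\delta>0$, uniform H\"older continuity of $\Gamma^N$ in $z$ on $\{t-t'\ge\delta\}$. In particular, $b^N$ is continuous.

\emph{Step 1: only the current child is visible.} For $z=(t,x)$, let $P$ be the last child with $t_P\le t$, and put $w^N(z)=\int\Gamma^N(z,z')f_P(z')\,dz'$. If there is no such child, put $w^N(z)=0$. The maximum principle gives
\begin{equation}\label{eq:w}
0\le w^N\le L\tau_P\|f_P\|_\infty=\theta\beta_P/4 .
\end{equation}
Also $\|w^N(t)\|_1\le C'/N$, and the Gaussian bound shows that $w^N=o(1)$ at any fixed positive distance from the base point of $P$. We claim that
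\begin{equation}\label{eq:unif}
b^N=b-w^N+o(1)\quad\text{uniformly on }Q_T .
\end{equation}

The $k$th child before $P$ ended at least $k/(C'N)$ before time $t$. Hence the earlier children that meet the time interval $[t-2\delta,t]$ contribute at most
\[
\sum_{k\le C'N\delta}\frac{C'}N\Big(\frac kN\Big)^{-1/2}\le C'\sqrt\delta
\]
to $1-b^N(z)$. The unselected pulses have bounded densities, so they contribute at most $C'\delta$ from that interval. Insert in the formula for $b^N$ a smooth cut-off in $t-t'$, equal to $0$ below $\delta$ and to $1$ above $2\delta$. For fixed $\delta$, the resulting functions are bounded and equicontinuous. They differ from $b^N+w^N$ by at most $C'\sqrt\delta+o(1)$.

Since $\delta$ is arbitrary, every subsequence of $b^N+w^N$ has a further subsequence that converges uniformly to a continuous function $\tilde b$. We have $w^N\to0$ in $L_1(Q_T)$ and $f^N\to f$ weakly as measures. So $\tilde b$ solves the modified equation with absorption $f$, in the sense of distributions, and so does $b$. Monotonicity of $\Phi$ shows that $\|\tilde b-b\|_{H^{-1}}$ does not increase in time. Thus $\tilde b=b$, which proves \eqref{eq:unif}.

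By \eqref{eq:w}, \eqref{eq:unif} and the continuity of $b$, we have $(1-\theta/4)b-o(1)\le b^N\le1$. So the modification of $\Phi$ plays no role for large $N$. The same argument gives $a^N=a-w_a^N+o(1)$, where $0\le w_a^N\le q\theta\beta_P/4\le\theta\alpha_P/4$. This proves the existence of the response, together with \eqref{eq:ref0} and \eqref{eq:ref1}.

\emph{Step 2: linearization.} Fix a child $P$, and rescale time and space around its base point by $\tau_P$ and $\ell_P$. Consider the two triples
\[
(\Pi,A,\lambda)=\Big(\frac{w^N}{\theta\beta_P},\ \Big(\frac{b^N}{\beta_P}\Big)^{m-1},\ 1\Big)
\quad\text{and}\quad
\Big(\frac{w_a^N}{q\theta\beta_P},\ \Big(\frac{a^N}{\beta_P}\Big)^{m-1},\ e^{(m-1)y_P}\Big).
\]
In both cases $0\le\Pi\le1/4$, $\Pi(0)=0$, and
\[
\partial_t\Pi=\partial_x(A\partial_x\Pi)+h\quad\text{on }(0,L)\times(\R/\ell_P^{-1}\mathbb Z).
\]
By Step 1, $1/C'\le A\le C'$ everywhere, and $|A-\lambda|\le C\theta+o(1)$ on bounded sets. Let $p$ be the periodization of $p_\lambda$. The energy estimate for $\Pi-p$ gives
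\[
\sup_{t\le L}\|\Pi(t)-p(t)\|_{L_2}^2\le\iint\frac{(A-\lambda)^2}A|\partial_xp|^2\le C\theta^2+o(1),
\]
because $\partial_xp$ has uniformly small tails in $L_2$. Hence $\int h\Pi=\Psi(\lambda)+O(\theta)$ for large $N$. On the support of $h$ we have, with the respective choice of $\Pi$,
\[
\frac{b^N}{\beta_P}=1-\theta\Pi+o(1),\qquad\frac{a^N}{\alpha_P}=1-q\theta e^{-y_P}\Pi+o(1).
\]
Taking logarithms and averaging proves \eqref{eq:ref2}.

For a single pulse we have $b^N=1-w^N$ and $a^N=1-w_a^N$ exactly, and the same proof applies as the mass tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

\emph{Step 1: the iteration.} For a large integer $n_0$, set
\[
\theta_n=\frac1{n+n_0},\qquad c_n=\exp\Big(-\Psi(1)\sum_{k<n}\theta_k\Big).
\]
Then $c_n$ decreases to zero. Generation $0$ is a single pulse $f_0$, based at $(T/2,0)$, with labels $(1,1)$, amplitude $\theta_0$, and a mass $\mu_0$ small enough for Lemma \ref{l:refine}. Call a pulse $P$ of generation $n$ \emph{active} if
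\[
y_P\le y_1+3\varepsilon\qquad\text{and}\qquad\beta_P\le e\,c_n ,
\]
and \emph{frozen} otherwise.

Given $f_n$ and its response $(a_n,b_n)$, form $f_{n+1}$ by replacing the active pulses of generation $n$ with children of amplitude $\theta_{n+1}$. These children form generation $n+1$. Frozen pulses are never changed again. By \eqref{eq:ref1}, the hypothesis of Lemma \ref{l:refine} holds if $n_0$ is large. We take $N$ so large that its conclusions hold. We also require that, for each active $P$, the averages of $\log a_n$ and $\log b_n$ over the base points of its children differ from $\langle\log a_n\rangle_P$ and $\langle\log b_n\rangle_P$ by at most $\theta_n^2$. Every $f_n$ has total mass $\mu_0$.

\emph{Step 2: little mass is frozen.} Choose a random line of descent $P_0,P_1,\dots$ by picking a child uniformly at each step, and stop at the first frozen pulse. The probability of reaching a pulse $P$ is $\mu_P/\mu_0$. Let $X_n=\log\beta_{P_n}$ and $Y_n=y_{P_n}$, so that $X_0=Y_0=0$. While $P_n$ is active, \eqref{eq:ref1} and \eqref{eq:ref2} show that the increments of $X$ and $Y$ are $O(\theta_n)$, and that
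\[
\E[X_{n+1}-X_n\mid P_n]=-\theta_n\Psi(1)+O(\theta_n^2),\qquad\E[Y_{n+1}-Y_n\mid P_n]=\theta_nG(Y_n)+O(\theta_n^2).
\]
We have $\sum_n\theta_n^2\le2/n_0$. Fix $n_0$ so large that each increment is at most $\varepsilon$ in absolute value, and the absolute values of the error terms $O(\theta_n^2)$ sum to at most $\varepsilon/2$. By Doob's inequality, we can also arrange that the martingale parts of $X$ and $Y$ stay in $[-\varepsilon/2,\varepsilon/2]$ with probability at least $(1+q)/2$.

On this event no frozen pulse is reached. Indeed, suppose that $P_0,\dots,P_{n-1}$ are active. Then $X_n\le\log c_n+\varepsilon$. If $Y_n>y_1$, let $k<n$ be the last index with $Y_k\le y_1$. Then $Y_{k+1}\le y_1+\varepsilon$, and $G(Y_j)<0$ for $k<j<n$ by Lemma \ref{l:profile}. Hence $Y_n\le y_1+3\varepsilon$, and $P_n$ is active. We conclude that
\begin{equation}\label{eq:frozen}
\text{the total mass of all frozen pulses is at most }\tfrac12(1-q)\mu_0 .
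\end{equation}

\emph{Step 3: the obstacle and the first solution.} By \eqref{eq:ref1}, we have $b_n\le a_n\le Cc_n$ on the supports of the active pulses of generation $n$. So \eqref{eq:ref0} gives
\[
\|a_{n+1}-a_n\|_\infty\le C\theta_nc_n\le C(c_n-c_{n+1}).
\]
Thus $a_n$ converges uniformly to a continuous function $S:Q_T\to[0,1]$ with $S(0)=1$. There is a constant $C_*$ such that, for every $n$,
\begin{equation}\label{eq:small}
S\le C_*c_n\quad\text{on the supports of the active pulses of generation }n .
\end{equation}
A subsequence of $qf_n$ converges weakly to a measure $\bar\nu$, which charges no time slice because $S$ is continuous. Passing to the limit in the equation for $a_n$ and in Lemma \ref{l:energy}, we see that $(S,\bar\nu)$ is a subsolution. It satisfies \eqref{eq:sk} trivially. So $u=S$ solves \eqref{eq:problem} for the obstacle $S$, and
\[
\|S(T)\|_1=1-q\mu_0 .
\]

\emph{Step 4: the second solution.} For $d>1$, regard $S$, $b_n$ and $f_n$ as functions of $(t,x_1)$ on $Q_T$. Let $v_n$ be the greatest solution for the obstacle $S_n=(S-C_*c_n)^+$ and the initial value $S_n(0)$. By Theorem \ref{thm:main}(i), $v_n$ increases to a limit $v\le S$ with $v(0)=1$. Condition \eqref{eq:hyp} holds by \eqref{eq:sk2}. By Lemma \ref{l:closure}, $v$ solves \eqref{eq:problem} for the obstacle $S$.

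By \eqref{eq:small}, $v_n$ vanishes on the supports of the active pulses of generation $n$. Hence only frozen pulses contribute to $\int\one_{\{v_n>b_n\}}f_n$. Apply Lemma \ref{l:L1}(i) to $v_n$ and $b_n$, with $K=0$ and $g=0$. Together with \eqref{eq:frozen}, it gives
\[
\|v_n(T)\|_1\le\|b_n(T)\|_1+\tfrac12(1-q)\mu_0=1-\tfrac12(1+q)\mu_0 .
\]
Letting $n\to\infty$, we obtain $\|v(T)\|_1\le1-\frac12(1+q)\mu_0<1-q\mu_0=\|S(T)\|_1$. So $v$ and $S$ are two different solutions. \qed

\begin{thebibliography}{99}
\bibitem{Ar} D.~G. Aronson. Bounds for the fundamental solution of a parabolic equation. \emph{Bull. Amer. Math. Soc.} 73 (1967), 890--896.
\bibitem{AL} B. Avelin and T. Lukkari. A comparison principle for the porous medium equation and its consequences. arXiv:1505.07579.
\bibitem{BBGS} A. Bj\"orn, J. Bj\"orn, U. Gianazza and J. Siljander. Boundary regularity for the porous medium equation. arXiv:1801.08005.
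\bibitem{BLS} V. B\"ogelein, T. Lukkari and C. Scheven. The obstacle problem for the porous medium equation. \emph{Math. Ann.} 363 (2015), 455--499.
\bibitem{CJM} G. Chmaycem, M. Jazar and R. Monneau. A new contraction family for porous medium and fast diffusion equation. arXiv:1406.6588.
\bibitem{DGG} K. Dareiotis, M. Gerencs\'er and B. Gess. Entropy solutions for stochastic porous media equations. \emph{J. Differential Equations} 266 (2019), 3732--3763.
\bibitem{DMZ} L. Denis, A. Matoussi and J. Zhang. The obstacle problem for quasilinear stochastic PDEs: analytical approach. \emph{Ann. Probab.} 42 (2014), 865--905.
\bibitem{DL} K. Du and R. Liu. Well-posedness of the obstacle problem for stochastic nonlinear diffusion equations: an entropy formulation. arXiv:2404.02547.
\bibitem{FG} B. Fehrman and B. Gess. Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise. \emph{Arch. Ration. Mech. Anal.} 248 (2024).
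\bibitem{GK} I. Gy\"ongy and N. Krylov. Existence of strong solutions for It\^o's stochastic equations via approximations. \emph{Probab. Theory Related Fields} 105 (1996), 143--158.
\bibitem{HP} U.~G. Haussmann and E. Pardoux. Stochastic variational inequalities of parabolic type. \emph{Appl. Math. Optim.} 20 (1989), 163--192.
\bibitem{KLS} R. Korte, P. Lehtel\"a and S. Sturm. Lower semicontinuous obstacles for the porous medium equation. arXiv:1807.07810.
\bibitem{Liu} R. Liu. An entropy approach to doubly nonlinear parabolic obstacle problems. arXiv:2608.10666.
\bibitem{LT} R. Liu and S. Tang. The obstacle problem for stochastic porous media equations. \emph{Stochastic Process. Appl.} (2024); arXiv:2111.10736.
\bibitem{LZ1} R. Liu and R. Zhang. Well-posedness of the obstacle problem for generalized Dean--Kawasaki equation. arXiv:2605.15501.
\bibitem{LZ2} R. Liu and R. Zhang. Well-posedness and large deviations for the obstacle problem of first-order stochastic conservation laws. arXiv:2607.28238.
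\bibitem{Na} J. Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958), 931--954.
\bibitem{NP} D. Nualart and E. Pardoux. White noise driven quasilinear SPDEs with reflection. \emph{Probab. Theory Related Fields} 93 (1992), 77--89.
\bibitem{RWZ} M. R\"ockner, F.-Y. Wang and T. Zhang. Stochastic generalized porous media equations with reflection. \emph{Stochastic Process. Appl.} 123 (2013), 3943--3962.
\bibitem{Vaz} J.~L. V\'azquez. \emph{The Porous Medium Equation: Mathematical Theory}. Oxford University Press, 2007.
\bibitem{YW} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.
\end{thebibliography}

\end{document}
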